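\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cH{\mathcal{H}}
\newcommand\Einv{E_{\mathrm{inv}}}
\newcommand\Eid{E_{\mathrm{id}}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\holim{holim}
\DeclareMathOperator\Br{Br}

\begin{document}
\title{Statistics of lattice excitations on closed manifolds}
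\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The statistics of particles, loops and membranes on a lattice is measured by closed words of local moves whose phase is insensitive to local perturbations. Modulo the identities forced by locality, these words form an abelian group $T$. Kobayashi, Li, Xue, Hsin and Chen conjectured that $T$ does not depend on the cellulation of space and that it is described by the (co)homology of a higher group. The known classification results concern spheres. We compute $T$ for abelian excitations on every polyhedral cellulation of every closed manifold. The answer depends only on the manifold and the fusion groups, and it has the conjectured value for all fusion groups exactly when the manifold is an integral homology sphere. The same formula holds for an arbitrary higher group $\mathbb G$ on an arbitrary triangulation. In particular, on every triangulated $d$-sphere the defects of a $d$-group $\mathbb G$ have $T\cong H_{d+2}(B\mathbb G;\ZZ)$. The proof has parallels with a method by which An and Maciazek recovered the planar braid group from local moves on a $3$-connected graph.
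\end{abstract}

\section{Introduction}
Quantum statistics of emergent excitations is a basic tool for telling phases of matter apart. On a lattice it is measured by a \emph{process}, i.e.\ a product of hopping operators which restores the initial configuration and whose phase does not depend on the microscopic choice of these operators. The best known example is the exchange of two particles on a junction \cite{LW,KL}. A process with $36$ steps detects fermionic loops in three dimensions \cite{FHH}.

Kobayashi, Li, Xue, Hsin and Chen \cite{KLXHC} and Xue \cite{Xue} turned these examples into a general definition. Let $X$ be a cellulation of a $d$-manifold $M$. A configuration of $p$-dimensional excitations with abelian fusion group $G$ is a $p$-boundary in $X$ with coefficients in $G$, and a move adds a multiple of the boundary of one $(p+1)$-cell. The \emph{statistics group} is
\[
T=\Einv/\Eid,
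\]
where $\Einv$ is the group of processes and $\Eid$ is spanned by the iterated commutators of moves whose supports have no common point. The possible statistics are the characters of $T$. On the basis of computer calculations, it was conjectured in \cite[Section I]{KLXHC} that i) $T$ is the same for all sufficiently fine cellulations of a manifold, ii) its character group is $H^{d+2}(K(G,d-p);U(1))$, and iii) more generally, statistics is classified by the cohomology of higher groups. These predictions have been established in several cases on spheres, which we list at the end of this section. To our knowledge, neither a formula for $T$ nor its independence of the cellulation has been obtained for general manifolds.

In this paper we solve this problem. We interpret ``sufficiently fine'' as \emph{polyhedral}: $X$ is a finite regular CW complex in which the intersection of two closed cells is empty or a closed cell. All triangulations and all periodic cubic lattices of side at least $3$ are polyhedral. The answer is expressed through the space $\Map_0(M,K)$ of null-homotopic maps from $M$ to a connected space $K$. Evaluation of maps defines a chain map, and we take the second homology of its mapping cone,
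\begin{equation}\label{eq:ev}
\ev:C_*(\Map_0(M,K))\to\Hom(C_*M,C_*K),\qquad \cT(M,K):=H_2(\Cone(\ev)).
\end{equation}
Homology is integral unless stated otherwise.

\begin{theorem}\label{thm:abelian}
Let $X$ be a polyhedral cellulation of a closed connected manifold $M$ of dimension $d\ge1$. Consider excitations of dimensions $0\le p<d$ with abelian fusion groups $G_p$, and put $K=\prod_pK(G_p,d-p)$.
\begin{enumerate}
\item If $M$ is orientable, then $T\cong\cT(M,K)$. If $M$ is not orientable, then $T$ is the twisted version of this group specified in section \ref{sec:abelian}. In both cases $T$ depends only on $M$ and on the groups $G_p$.
\item If $M$ is an integral homology sphere, then $T\cong H_{d+2}(K)$. For every other $M$ there are finite fusion groups for which $T\not\cong H_{d+2}(K)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:higher}
Let $\mathbb G$ be a higher group, i.e.\ let $K=B\mathbb G$ be any connected homotopy type, and let $Y$ be a finite connected simplicial complex. The statistics group of flat $\mathbb G$-fields on $Y$, with the elementary moves of section \ref{sec:higher}, is $\cT(Y,K)$. If $Y$ has the integral homology of $S^d$ and $\pi_i(K)=0$ for $i>d$, this group is $H_{d+2}(B\mathbb G)$.
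\end{theorem}

Thus prediction i) is true, and predictions ii) and iii) are true on all homology spheres. On other manifolds statistics can both disappear and appear. For $G=\ZZ_2$ on a torus, particles have $T=\ZZ_2$ in place of $\ZZ_4$, while loops have $T=\ZZ_2^2$ in place of $0$.

Our method has parallels with the work of An and Maciazek on graph braid groups \cite{AM}. They join configurations to a base configuration by canonical paths and so rewrite every braid as a word of local moves. They then use the connectivity of the graph with one or two vertices removed to reroute these words. For a $3$-connected planar graph, discarding the moves which only detect external fields leaves the braid group of the plane. Such graphs are exactly the $1$-skeleta of polyhedral $2$-spheres, and we compare lattice and continuum statistics in every dimension. Section \ref{sec:prel} contains the definitions. In section \ref{sec:words} we rewrite homotopies as words of local moves, and in section \ref{sec:paths} we use connectivity to route canonical paths compatibly with all faces of a given cell. The key point is that all choices can be made \emph{local}. As we show in section \ref{sec:relations}, this forces all the relevant relations to be locality identities. Theorem \ref{thm:abelian} is proved in section \ref{sec:abelian} and Theorem \ref{thm:higher} in section \ref{sec:higher}.

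We close the introduction with the earlier results. Xue \cite{Xue} proved $T\cong H_{d+2}(K(G,d-p))$ for the boundary of a $(d+1)$-simplex by simplicial methods. Xue and Wen \cite{XW} showed that on any combinatorial sphere distinct cohomology classes give distinct statistics. For a finite abelian group and an arbitrary simplicial triangulation of the sphere, the full classification is stated by Xue in \cite{XueAnomaly}, and a version for transport algebras is \cite[Theorem 2.8]{XueGauge}. We claim no novelty for that case. For higher groups, Yang and Chen \cite{YC} constructed the correspondence between processes and homology classes on the boundary of a simplex. Attaching a cylinder to each move, as we do below, is a device that appears in their work. The dependence of abelian particle statistics on the connectivity and planarity of a graph was determined in \cite{HKRS}, and the absence of scalar anyons on a torus is classical \cite{Einarsson}.

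\section{Preliminaries}\label{sec:prel}

A \emph{cell poset} is a finite poset $P$ with a least element $\emptyset$ in which any two elements have a greatest lower bound $\sigma\wedge\tau$. The elements of $P^+=P\setminus\{\emptyset\}$ are called \emph{cells}, and the minimal cells are called \emph{sites}. We denote the nerve of $P^+$ by $|P|$ and assume that it is nonempty. After adjoining a greatest element $\infty$ to $P$, any two elements also have a least upper bound $\sigma\vee\tau$.

\begin{example}\label{ex:posets}
We will use two kinds of cell posets.
\begin{itemize}
\item The closed cells of a polyhedral complex $X$ and the empty set, ordered by inclusion. The sites are the vertices, and $|P|\cong X$.
\item The nonempty simplices of a finite simplicial complex $Y$, ordered by \emph{reverse} inclusion, with a least element adjoined. The sites are the maximal simplices, and $|P|\cong Y$. For a combinatorial manifold this is the poset of the dual cellulation.
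\end{itemize}
\end{example}

A \emph{diagram} $D$ is a functor on $P$. It consists of objects $D_\tau$ and restriction maps $D_\tau\to D_\sigma$, $x\mapsto x|_\sigma$, for $\tau\le\sigma$. We think of $D_\emptyset$ as global data and of $D_\tau$ as the part visible from $\tau$. A family of maps is \emph{natural} if it commutes with restrictions. For a diagram $B$ of abelian groups we put
\[
B'=\{x\in B_\emptyset\mid x|_v=0\text{ for every site }v\}.
\]
A natural split surjection $B_1\to B_2$ induces a surjection $B_1'\to B_2'$.

We use standard facts about Kan fibrations, minimal complexes and the Dold--Kan correspondence, for which we refer to \cite{GJ}. Chains of simplicial sets are normalised.

\subsection{Processes and locality identities}

Let $S$ be a set of \emph{moves} with a map $\supp:S\to P^+$, and let $F$ be the free group on $S$. Put $S_\tau=\{s\mid\supp s\ge\tau\}$. Let $\rho_\tau$ be the endomorphism of $F$ that deletes the letters outside $S_\tau$. Its image $F_\tau$ is free on $S_\tau$, and these groups form a diagram $F_\bullet$.

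\begin{definition}
A \emph{pattern} is a transitive action of $F$ on a set $A$ of \emph{configurations}. The set $A_\tau$ of local configurations at $\tau$ is the set of orbits of $\ker\rho_\tau$ in $A$. We require that a configuration is determined by its restrictions to the sites.
\end{definition}

The group $F_\tau$ acts on $A_\tau$. Let $E_\tau$ be the free abelian group on symbols $\theta(s,a)$ with $s\in S_\tau$ and $a\in A_\tau$, and put $\partial\theta(s,a)=[sa]-[a]\in\ZZ[A_\tau]$. Restriction to $\sigma$ sends $\theta(s,a)$ to $\theta(s,a|_\sigma)$ if $s\in S_\sigma$, and to zero otherwise. We extend $\theta$ to words by
\[
\theta(fg,a)=\theta(g,a)+\theta(f,ga).
\]
Then $\theta(f,a)|_\sigma=\theta(\rho_\sigma f,a|_\sigma)$, and $\theta(\cdot,a)$ is a homomorphism on the stabiliser of $a$.

A \emph{nested commutator} is a word $[x_k,[\dots,[x_2,x_1]]]$ with $k\geq1$ and $x_i\in S\cup S^{-1}$, where $[x,y]=x^{-1}y^{-1}xy$. Its \emph{common sites} are the sites lying below the supports of all $x_i$.

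\begin{definition}[\cite{KLXHC,Xue}]
The group of \emph{processes} is $\Einv=\{e\in E'\mid\partial e=0\}$. The group $\Eid$ of \emph{locality identities} is spanned by all $\theta(c,a)$, where $a\in A$ and $c$ is a nested commutator without common sites. The statistics group is $T=\Einv/\Eid$.
\end{definition}

Physically, $\theta(s,a)$ stands for the phase in $U(s)|a\rangle=e^{i\theta(s,a)}|sa\rangle$. The condition $\partial e=0$ means that the phase of $e$ survives a rephasing of the states. The condition $e|_v=0$ means that it survives multiplying any $U(s)$, $s\in S_v$, by a phase that depends on $a|_v$. Operators obeying the locality identities therefore define a character of $T$. Every character arises in this way, since it extends to $E_\emptyset/\Eid$.

\begin{remark}
In \cite{KLXHC,Xue} the moves act on an abelian group $A$ by translations $t_s$, and the commutators are formed without inverse letters. This gives the same $\Eid$. Indeed, $E_\emptyset$ is then a $\ZZ[A]$-module, and for $x_i=s_i^{\pm1}$ and $k\ge2$ the element $\theta(c,a)$ is a unit multiple of
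\[
(t_{s_k}-1)\cdots(t_{s_3}-1)\big((t_{s_1}-1)\theta(s_2,0)-(t_{s_2}-1)\theta(s_1,0)\big).
\]
\end{remark}

Let $\Br=\bigcap_v\ker\rho_v$ be the group of words that are invisible from every site. It acts trivially on $A$, so $\theta(b,a)\in\Einv$ for $b\in\Br$. The next lemma is of a type familiar from the study of Brunnian braids \cite{Stanford}.

\begin{lemma}\label{lem:brunnian}
The group $\Br$ is generated by the nested commutators without common sites. Hence $\Eid$ is spanned by all $\theta(b,a)$ with $b\in\Br$, and $\Eid\subset\Einv$.
\end{lemma}
\begin{proof}
For a set $U$ of sites, let $F[U]$ be the subgroup generated by the nested commutators whose common sites belong to $U$. It is normal, because if $c$ is a generator then so is $[x,c]$ for every $x\in S\cup S^{-1}$. Let $c$ be a generator and $v$ a site. If $v$ is a common site of $c$, then $\rho_vc=c$. Otherwise $\rho_vc=1$ and $c\in F[U\setminus\{v\}]$. It follows that $F[\emptyset]\subset\Br$, and that $f\equiv\rho_vf$ modulo $F[U\setminus\{v\}]$ for all $f\in F[U]$. Starting from the set of all sites, for which $F[U]=F$, and removing one site at a time, we get $\Br\subset F[\emptyset]$.
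\end{proof}

\subsection{The continuum group}\label{sec:continuum}

Let $M$ be a finite connected complex and $K$ a connected Kan complex. The map $\ev$ in \eqref{eq:ev} is adjoint to the shuffle map followed by the map induced by $\Map_0(M,K)\times M\to K$. By naturality, $\cT(M,K)$ depends only on the homotopy types of $M$ and $K$. Since $C_*K$ is free, there is a chain map $C_*K\to H_*(K)$ inducing the identity on homology. It identifies the $k$th homology of $\Hom(C_*M,C_*K)$ with $\cH_k=\bigoplus_jH^j(M;H_{j+k}(K))$. Hence there is an exact sequence
\begin{equation}\label{eq:les}
H_2(\Map_0(M,K))\to\cH_2\to\cT(M,K)\to H_1(\Map_0(M,K))\to\cH_1.
\end{equation}

There is also a twisted version. Suppose that $\widetilde M\to M$ is a double cover and that $K$ has an involution fixing a base point. Replace $\Map_0(M,K)$ by the component of the constant map to the base point in the space of equivariant maps $\widetilde M\to K$. Replace $\Hom(C_*M,C_*K)$ by the complex of equivariant homomorphisms $C_*\widetilde M\to C_*K$. We denote the resulting group by $\cT^\pm(\widetilde M,K)$. It equals $\cT(M,K)$ if the cover or the involution is trivial.

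\begin{lemma}\label{lem:constant}
Suppose that either i) $K=K(G,1)$ for a group $G$, or ii) $M$ has the integral homology of $S^d$ and $\pi_i(K)=0$ for $i>d$. Then
\[
\cT(M,K)\cong\bigoplus_{j\ge1}H^j(M;H_{j+2}(K)).
\]
In case ii) this group is $H_{d+2}(K)$.
\end{lemma}
\begin{proof}
The fibre of the evaluation $\Map_0(M,K)\to K$ at a point is the null component of the space of based maps. Its homotopy groups are $[S^k\wedge M,K]$, $k\ge1$. They vanish, because $S^k\wedge M$ is simply connected and in case ii) is homotopy equivalent to $S^{d+k}$. So the inclusion of constant maps $K\to\Map_0(M,K)$ is a weak equivalence. Its composite with $\ev$ is induced by the augmentation $C_*M\to\ZZ$. This composite is injective with cokernel $\Hom(\widetilde C_*M,C_*K)$, whose second homology is the stated group.
\end{proof}

\section{Presentations of statistics groups}\label{sec:main}

We compare a pattern with a diagram of spaces whose points are the local configurations and whose paths include the moves. For a diagram $\cK$ of simplicial sets, let $\cK^r$ be the diagram of its $r$-simplices and put $\partial_\sigma\cK=\lim_{\tau>\sigma}\cK_\tau$. The limit over the empty set is a point.

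\begin{definition}\label{def:model}
A \emph{model} consists of a diagram $\cK$ of simplicial sets, a set $S$ of moves with supports, natural actions of $F$ on the sets $\cK^0_\tau$, and natural edges $\iota(s,a)\in\cK^1_\tau$ from $a$ to $sa$, defined for $s\in S$ and $a\in\cK_\tau^0$. The edge $\iota(s,a)$ is degenerate if $s\notin S_\tau$. We require the following.
\begin{itemize}
\item[(M1)] For each cell $\sigma$, the map $\cK_\sigma\to\partial_\sigma\cK$ is a Kan fibration. The map $\cK_\emptyset\to\partial_\emptyset\cK$ is the inclusion of a connected component.
\item[(M2)] For cells $\tau\le\sigma$, the space $\cK_\sigma$ is connected, $\cK_\tau\to\cK_\sigma$ is a weak equivalence, and $\pi_1(\cK_\emptyset)\to\pi_1(\cK_\sigma)$ is onto.
\item[(M3)] For each cell $\sigma$, every edge in a fibre of $\cK_\sigma\to\partial_\sigma\cK$ is homotopic in that fibre, relative to its endpoints, to the path traced by a word of moves with support exactly $\sigma$.
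\end{itemize}
\end{definition}

For the whole of this section we fix a model and write $A_\tau=\cK_\tau^0$ and $A=A_\emptyset$. Proposition \ref{prop:paths} will show that $A$ is a pattern with local configurations $A_\tau$. We put $N_r=C_r(\cK)$, so that $\theta(s,a)\mapsto\iota(s,a)$ defines a natural map $\iota:E\to N_1$ commuting with $\partial$. By (M1), an edge of $\cK_\emptyset$ is degenerate as soon as its restrictions to all sites are degenerate. Note also that $\cK_\emptyset\to\partial_\emptyset\cK$ is a Kan fibration.

\begin{lemma}\label{lem:extension}
\begin{enumerate}
\item If $U\subset V\subset P$ are upward closed, then $\lim_V\cK\to\lim_U\cK$ is a Kan fibration. In particular, every $\cK_\tau$ is a Kan complex.
\item Let $C\subset D$ be diagrams of simplicial sets such that every $C_\tau\subset D_\tau$ is a weak equivalence. Then every natural map $C\to\cK$ extends to a natural map $D\to\cK$.
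\end{enumerate}
\end{lemma}
\begin{proof}
Adding to $U$ a maximal element $\sigma$ of $V\setminus U$ changes the limit by a pullback of $\cK_\sigma\to\partial_\sigma\cK$. This proves the first claim, as $\cK_\tau=\lim_{\sigma\ge\tau}\cK_\sigma$. For the second claim use descending induction on $\tau$. The maps already chosen define $D_\tau\to\partial_\tau\cK$, and we lift this map to $\cK_\tau$ relative to $C_\tau$.
\end{proof}

\subsection{Words of local moves}\label{sec:words}

We first rewrite each edge as a word, in such a way that the letters visible from $\tau$ depend only on the restriction of the edge to $\tau$. We denote the initial and final points of an edge $e$ by $e_0$ and $e_1$.

\begin{proposition}\label{prop:words}
There are a natural map $w:\cK^1\to F_\bullet$ and a natural homomorphism $H:N_1\to N_2$ such that $w(e)=1$ for degenerate $e$ and, for every $e$,
\begin{equation}\label{eq:homotopy}
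w(e)\,e_0=e_1,\qquad \partial H(e)=\iota\theta(w(e),e_0)-e.
\end{equation}
\end{proposition}
\begin{proof}
List the cells as $\sigma_1,\dots,\sigma_m$ so that $\sigma_i>\sigma_j$ implies $i<j$. Let $D^i_\tau$ be the set of edges of $\cK_\tau$ whose restriction to $\sigma_j$ is degenerate whenever $j\le i$ and $\sigma_j\ge\tau$. These sets form diagrams, $D^0=\cK^1$, and $D^m$ consists of the degenerate edges. To each $e\in D^{i-1}$ we will naturally assign a word $u(e)$, an edge $e^+\in D^i$ from $u(e)e_0$ to $e_1$, and a chain $h(e)\in N_2$ with
\begin{equation}\label{eq:step}
\partial h(e)=\iota\theta(u(e),e_0)+e^+-e.
\end{equation}
Performing these steps for $i=1,\dots,m$, multiplying the words and adding the chains will give $w$ and $H$.

Put $\sigma=\sigma_i$ and let $e\in D_\tau^{i-1}$. If $\tau\not\le\sigma$, or if $\tau\le\sigma$ and $e|_\sigma$ is degenerate, we put $u(e)=1$, $e^+=e$ and $h(e)=0$. Otherwise $e|_\sigma$ is a nondegenerate edge in a fibre of $\cK_\sigma\to\partial_\sigma\cK$. For each such edge we fix a word $u=x_k\cdots x_1$ provided by (M3), and we put $u(e)=u$.

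Let $Z$ be a path with $k+1$ edges. Its $j$th edge is directed backwards if $j\leq k$ and $x_j\in S^{-1}$, and forwards otherwise. Let $Z*\mathrm{pt}$ be the cone on $Z$, a fan of $k+1$ triangles, and let $\Lambda$ be the union of $Z$ and the first spoke of the fan. Map $\Lambda$ to $\cK_\tau$ by sending the spoke to $e$, the first $k$ edges of $Z$ to the path traced by $u$ from $e_0$, and the last edge to a degenerate edge. By descending induction on $\tau\le\sigma$ we extend this to a map $\phi_e:Z*\mathrm{pt}\to\cK_\tau$ with the following restrictions to $\tau'>\tau$.
\begin{enumerate}
\item If $\tau'\le\sigma$, the restriction is $\phi_{e|_{\tau'}}$.
\item If $\tau'\not\le\sigma$, the restriction is the collapse $Z*\mathrm{pt}\to\mathrm{pt}*\mathrm{pt}=\Delta^1$ followed by $e|_{\tau'}$.
\end{enumerate}
For $\tau=\sigma$ these conditions say that the fan lies in the fibre, which is a Kan complex. We fill the first $k$ triangles in turn. The last spoke so obtained is a loop at $e_1$, and it is null-homotopic in the fibre by the choice of $u$. We can therefore fill the remaining triangle so that the final spoke is degenerate. For $\tau<\sigma$, the prescribed restrictions are mutually compatible by the induction hypothesis, and they agree with the given map on $\Lambda$. They define a map $Z*\mathrm{pt}\to\partial_\tau\cK$. It lifts to $\cK_\tau$ relative to $\Lambda$, because $\Lambda$ and the fan are both contractible.

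Let $e^+$ be the image of the final spoke. Let $h(e)$ be the sum of the images of the triangles, with a minus sign for those over backward edges. Then \eqref{eq:step} holds. In case 2 all triangles restrict to degenerate simplices, $e^+$ restricts to $e|_{\tau'}$, and $\rho_{\tau'}u=1$. Together with case 1 this proves naturality. Finally, $e^+|_\sigma$ is degenerate and $\sigma_j\not\le\sigma$ for $j<i$, so $e^+\in D^i_\tau$.
\end{proof}

\subsection{Canonical paths and connectivity}\label{sec:paths}

Fix a base configuration $o\in A$ and denote its restrictions by $o$ as well. In general there is no natural choice of paths from $o$ to all configurations. However, there is one over the interval $[\emptyset,\sigma]$ of faces of a single cell. The resulting words play the role of the paths $\beta$ of \cite{AM}.

\begin{proposition}\label{prop:paths}
For each $\sigma\in P$ there are maps $\beta:A_\tau\to F_\tau$, defined and natural for $\tau\in[\emptyset,\sigma]$, such that $\beta(a)\,o=a$. Moreover, $A$ is a pattern whose set of local configurations at $\sigma$ is $A_\sigma$.
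\end{proposition}
\begin{proof}
For $\tau\le\sigma$ put $\cL_\tau=\lim_{\tau<\mu\le\sigma}\cK_\mu$. We claim that $\cK_\tau\to\cL_\tau$ is a Kan fibration with connected fibres.

The set $U=\{\mu\mid\mu\wedge\sigma>\tau\}$ is upward closed. A compatible family $(x_\mu)_{\tau<\mu\le\sigma}$ extends uniquely to $U$, by $x_\mu=x_{\mu\wedge\sigma}|_\mu$. Thus $\cL_\tau=\lim_U\cK$, and the map is a Kan fibration by Lemma \ref{lem:extension}. For $\tau=\sigma$ its target is a point, so the claim holds.

Next, we show by descending induction that the map is a trivial fibration for $\emptyset\ne\tau<\sigma$. The projection $\cL_\tau\to\cK_\sigma$ is a composite of pullbacks of the maps $\cK_\mu\to\cL_\mu$ with $\tau<\mu<\sigma$, so it is a weak equivalence. By (M2), so is $\cK_\tau\to\cL_\tau$. For $\tau=\emptyset<\sigma$, the same reasoning shows that $\cL_\emptyset\to\cK_\sigma$ is a weak equivalence. Hence $\cK_\emptyset\to\cL_\emptyset$ is a fibration of connected spaces which is onto on $\pi_1$, and its fibres are connected. This proves the claim.

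We now choose edges $b(a)$ from $o$ to $a\in A_\tau$ by descending induction on $\tau\le\sigma$. The edges already chosen form an edge $\bar b$ of $\cL_\tau$. Lift it to an edge starting at $o$, and join the end of the lift to $a$ by an edge in the fibre. Filling the resulting horn over a degenerate triangle gives an edge $b(a)$ from $o$ to $a$ lying over $\bar b$. Put $\beta(a)=w(b(a))$.

In particular, $F$ acts transitively on each $A_\sigma$, so the equivariant map $A\to A_\sigma$ is onto. The group $\ker\rho_\sigma$ acts trivially on $A_\sigma$. Conversely, if $a_1,a_2\in A$ have the same restriction to $\sigma$, then $\beta(a_2)\beta(a_1)^{-1}$ lies in $\ker\rho_\sigma$ and takes $a_1$ to $a_2$. Configurations are determined by their restrictions to the sites by (M1).
\end{proof}

\subsection{Relations between processes}\label{sec:relations}

The group $F$ has a feature that $A$ lacks: one can erase the part of a word that is invisible from $\tau$ and still have a global word.

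\begin{definition}
A pointed set $(W,*)$ is \emph{erasable} if it is equipped with maps $\rho_\tau:W\to W$, $\tau\in P\cup\{\infty\}$, such that $\rho_\emptyset=\mathrm{id}$, $\rho_\infty\equiv*$ and $\rho_\sigma\rho_\tau=\rho_{\sigma\vee\tau}$. It defines a diagram $W_\tau=\rho_\tau W$ with restriction maps $\rho_\sigma$. We denote by $I(W)$ the diagram of kernels of the augmentations $\ZZ[W_\tau]\to\ZZ$.
\end{definition}

\begin{example}\label{ex:erasable}
The following sets are erasable.
\begin{itemize}
\item The group $F$.
\item The set $W=S\sqcup\{*\}$, where $\rho_\tau$ sends the moves outside $S_\tau$ to $*$. Here $\ZZ[A_\bullet]\otimes I(W)\cong E$.
\item A product of pointed sets indexed by the cells, where $\rho_\tau$ resets the coordinates $\sigma\not\ge\tau$ to their base points.
\end{itemize}
\end{example}

For an abelian group $Q$ and $\sigma\in P$, let $Q^\sigma$ be the diagram which is constant with value $Q$ on $[\emptyset,\sigma]$ and zero elsewhere. We call a direct sum of such diagrams \emph{elementary}. The first step of the next proof is the usual decomposition of the M\"obius algebra of a lattice \cite{Solomon}.

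\begin{lemma}\label{lem:split}
Let $W$ be erasable. Then $\ZZ[F_\bullet]\otimes I(W)$ is elementary, and the map
\[
\ZZ[F_\bullet]\otimes I(W)\to\ZZ[A_\bullet]\otimes I(W)
\]
induced by $f\mapsto fo$ has a natural section.
\end{lemma}
\begin{proof}
The $\rho_\tau$ are finitely many commuting idempotents on $\ZZ[W]$, so this group is the direct sum of their joint eigenspaces. On a nonzero eigenspace, the set of $\tau$ with $\rho_\tau=1$ is downward closed and closed under $\vee$. It is therefore an interval $[\emptyset,\sigma]$. The eigenspaces $Q_\sigma$ with $\sigma\ne\infty$ add up to $\ker\rho_\infty$, which gives
\[
I(W)=\bigoplus_{\sigma\in P}(Q_\sigma)^\sigma.
\]
In the same way $\ZZ[F_\bullet]$ is the sum of the constant diagram $\ZZ$ and an elementary diagram. The first claim follows from $Q^\sigma\otimes R^\tau=(Q\otimes R)^{\sigma\wedge\tau}$. The summand $\ZZ[A_\bullet]\otimes(Q_\sigma)^\sigma$ vanishes outside $[\emptyset,\sigma]$. On this summand, the map $\beta$ of Proposition \ref{prop:paths} for $\sigma$ gives a section which is natural on all of $P$.
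\end{proof}

\begin{lemma}\label{lem:retract}
For each $r\ge1$ there are an erasable set $W$ and a natural map $q:A_\bullet\times W_\bullet\to\cK^r$ such that $q(a,m)$ has initial point $a$, the simplex $q(a,*)$ is constant, and the induced map $\ZZ[A_\bullet]\otimes I(W)\to N_r$ has a natural section.
\end{lemma}
\begin{proof}
Let $W$ be the product, over all cells $\sigma$, of the sets $\cK^r_\sigma$ with the constant simplices collapsed to a base point. Define $j:\cK^r\to A_\bullet\times W_\bullet$ by sending $x\in\cK^r_\tau$ to its initial point together with the classes of its restrictions to the cells $\sigma\ge\tau$. This map is natural and injective; for $\tau=\emptyset$ we use (M1). Apply Lemma \ref{lem:extension} to
\[
\big((A_\bullet\times W_\bullet)\times\{0\}\big)\cup\big(j(\cK^r)\times\Delta^r\big)\ \subset\ (A_\bullet\times W_\bullet)\times\Delta^r,
\]
with the map to $\cK$ that sends $(a,m,0)$ to $a$ and is $x$ on $\{j(x)\}\times\Delta^r$. The extension is a natural map $q$ with the correct initial points and with $qj=\mathrm{id}$. In particular, $q(a,*)$ is constant. The projection $\ZZ[\cK^r]\to N_r$ has a natural section, given by the Moore complex. Follow it by $j$ and by $(a,m)\mapsto a\otimes(m-*)$.
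\end{proof}

The next lemma is the source of all locality identities in our argument.

\begin{lemma}\label{lem:local}
Let $W$ be erasable and let $\varphi:A_\bullet\times W_\bullet\to F_\bullet$ be a natural map with $\varphi(a,m)\,a=a$ and $\varphi(a,*)=1$. Then the homomorphism $a\otimes(m-*)\mapsto\theta(\varphi(a,m),a)$ maps $(\ZZ[A_\bullet]\otimes I(W))'$ into $\Eid$.
\end{lemma}
\begin{proof}
The set $F\times W$ is erasable. For $y=(f,m)$ put $\psi(y)=f^{-1}\varphi(fo,m)f$. This word fixes $o$, and $\theta(\psi(y),o)=\theta(\varphi(fo,m),fo)$. Let $\Psi$ be the linear extension of $y\mapsto\theta(\psi(y),o)$. By Lemma \ref{lem:split}, it is enough to show that $\Psi(z)\in\Eid$ whenever $z\in\ZZ[F\times W]$ is killed by $\rho_v$ for all sites $v$. Such a $z$ is fixed by $\prod_v(1-\rho_v)$, so we may assume that $z=\prod_v(1-\rho_v)\,y$ for a single $y$.

Naturality gives
\begin{equation}\label{eq:local}
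\rho_v\circ\psi\circ\rho_v=\rho_v\circ\psi\quad\text{for every site }v.
\end{equation}
For a site $u$ put $(\Delta_u\psi)(y)=\psi(y)\,\psi(\rho_uy)^{-1}$. This function again takes values in the stabiliser of $o$. It satisfies \eqref{eq:local}, since $\rho_u$ and $\rho_v$ commute. Moreover $\rho_u\circ\Delta_u\psi\equiv1$, and if $\rho_v\circ\psi\equiv1$ then $\rho_v\circ\Delta_u\psi\equiv1$. Applying $\Delta_u$ once for each site and evaluating at $y$, we thus obtain a word $b\in\Br$. Since $\theta(\cdot,o)$ is a homomorphism on the stabiliser, $\Psi(z)=\theta(b,o)$. This lies in $\Eid$ by Lemma \ref{lem:brunnian}.
\end{proof}

\begin{proposition}\label{prop:comparison}
The map $\iota$ induces an isomorphism $T\cong H_1(N')$.
\end{proposition}
\begin{proof}
Define $\pi:N_1\to E$ by $\pi(e)=\theta(w(e),e_0)$. Both $\iota$ and $\pi$ are natural and commute with $\partial$. Hence they restrict to maps between $\Einv$ and the group of $1$-cycles of $N'$. It remains to check four inclusions.

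\emph{i) $(\iota\pi-1)N_1'\subset\partial N_2'$.} This follows from \eqref{eq:homotopy} and the naturality of $H$.

\emph{ii) $(\pi\iota-1)E'\subset\Eid$.} Apply Lemma \ref{lem:local} to $W=S\sqcup\{*\}$ and $\varphi(a,s)=s^{-1}w(\iota(s,a))$. This map is natural, as both factors restrict to $1$ wherever $s$ is invisible. We have $\theta(\varphi(a,s),a)=(\pi\iota-1)\theta(s,a)$.

\emph{iii) $\pi\partial N_2'\subset\Eid$.} For a triangle $x$ with initial point $x_0$ and edges $x_{01},x_{12},x_{02}$, the word $w(x_{02})^{-1}w(x_{12})w(x_{01})$ fixes $x_0$, and
\[
\pi\partial x=\theta\big(w(x_{02})^{-1}w(x_{12})w(x_{01}),x_0\big).
\]
Take $W$ and $q$ from Lemma \ref{lem:retract} with $r=2$, and let $\varphi(a,m)$ be the above word for $x=q(a,m)$. The group $(\ZZ[A_\bullet]\otimes I(W))'$ maps onto $N_2'$, so Lemma \ref{lem:local} gives the inclusion.

\emph{iv) $\iota\Eid\subset\partial N_2'$.} Fix $a\in A$ and $b\in\Br$. Let $\mathsf C_\tau$ be the Cayley tree of $F_\tau$, with an edge from $f$ to $sf$ for each $s\in S_\tau$. These trees form a diagram of simplicial sets. Sending the edge from $f$ to $sf$ to $\iota(s,fa|_\tau)$ defines a natural map $\mathsf C\to\cK$. By Lemma \ref{lem:extension}, it extends to a natural map $\Phi$ on the cones $\mathsf C*\mathrm{pt}$ which sends the spoke $1*\mathrm{pt}$ to a degenerate edge. Let $\gamma$ be the chain of the path from $1$ to $b$ in $\mathsf C_\emptyset$. Then
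\[
\partial\Phi(\gamma*\mathrm{pt})=\iota\theta(b,a)+\Phi(b*\mathrm{pt})-\Phi(1*\mathrm{pt}).
\]
At each site, $\gamma$ restricts to $0$ and $b*\mathrm{pt}$ restricts to $1*\mathrm{pt}$. Thus $\Phi(\gamma*\mathrm{pt})\in N_2'$, and the images of both spokes are degenerate. Hence $\iota\theta(b,a)\in\partial N_2'$.
\end{proof}

\subsection{Passing to the continuum}

A double cover $\widetilde M$ of $M=|P|$ amounts to a functor $O$ from $P^+$ to two-element sets and bijections. If $K$ is a Kan complex with an involution, we let $K^O_\tau$ be the space of equivariant maps $O_\tau\to K$. For the trivial cover, $K^O$ is the constant diagram $K$.

\begin{theorem}\label{thm:general}
Let $K$ be a connected Kan complex with an involution fixing a base point. Suppose that a model admits weak equivalences $K^O_\tau\to\cK_\tau$, natural in $\tau\in P^+$, under which the base point defines a point of $\cK_\emptyset$. Then $T\cong\cT^\pm(\widetilde M,K)$.
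\end{theorem}
\begin{proof}
For a diagram $B$ of abelian groups, consider the cochain complex
\[
C^{-1}(B)=B_\emptyset,\qquad C^j(B)=\bigoplus_{\emptyset<\tau_0<\dots<\tau_j}B_{\tau_j}\quad(j\ge0),
\]
with the usual alternating differential. Its cohomology in degree $-1$ is $B'$. For $B=Q^\sigma$ it has no cohomology in degrees $j\ge0$. Indeed, for $\sigma=\emptyset$ these terms vanish, and otherwise it is the augmented cochain complex of the nerve of $(\emptyset,\sigma]$, which is a cone. By Lemmas \ref{lem:split} and \ref{lem:retract}, each $N_r$ with $r\ge1$ is a direct summand of an elementary diagram. So $C^*(N_r)$ has no cohomology in degrees $j\ge0$ for $r\ge1$.

Let $R(\cK)$ be the total complex of the groups $C^j(N_r)$ with $j\ge0$, placed in degree $r-j$, and let $\varepsilon:C_*(\cK_\emptyset)\to R(\cK)$ be given by restriction. The total complex including $j=-1$ is $\Cone(\varepsilon)$. It contains $N'$, shifted up by one degree, as a subcomplex. In the quotient all rows $r\ge1$ are exact, and there are finitely many columns. The homology of the quotient therefore comes from $r=0$, $j\ge0$, and lies in degrees at most $0$. By Proposition \ref{prop:comparison},
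\[
T\cong H_1(N')\cong H_2(\Cone(\varepsilon)).
\]

For any diagram $\mathcal Z$ of simplicial sets on $P^+$, the homotopy limit $\holim\mathcal Z$ is the space of natural maps from the nerves of $(\emptyset,\tau]$ to $\mathcal Z_\tau$. Likewise, $R(\mathcal Z)$ is the complex of natural homomorphisms between the chain complexes of these spaces. The shuffle map therefore defines an evaluation $C_*(\holim\mathcal Z)\to R(\mathcal Z)$ which is natural in $\mathcal Z$. For $\mathcal Z=\cK$, its restriction to $\cK_\emptyset\subset\lim\cK\subset\holim\cK$ is $\varepsilon$. For $\mathcal Z=K^O$, the homotopy limit is the space of equivariant maps $\widetilde M\to K$, and the evaluation is the one of section \ref{sec:continuum}.

We use two standard facts \cite[Chapters 18 and 19]{Hirschhorn}: i) $\holim$ preserves objectwise weak equivalences between diagrams of Kan complexes, and ii) for a diagram on a finite poset with all maps $\cK_\sigma\to\partial_\sigma\cK$ Kan fibrations, $\lim\cK\to\holim\cK$ is a weak equivalence. They give weak equivalences
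\[
\lim\cK\longrightarrow\holim\cK\longleftarrow\holim K^O,
\]
which are compatible with the evaluations and match $\cK_\emptyset$ with the component of the constant map. As $R(K^O)\to R(\cK)$ is a quasi-isomorphism, the mapping cones are quasi-isomorphic.
\end{proof}

\section{Abelian excitations on closed manifolds}\label{sec:abelian}

Let $X$, $M$ and $G_p$ be as in Theorem \ref{thm:abelian}, and let $P$ be the poset of closed cells of $X$. Orient the cells and choose a generating set of each $G_p$. The configurations form the group of cellular boundaries
\[
A=\bigoplus_pB_p(X;G_p).
\]
For each $(p+1)$-cell $\sigma$ and each chosen generator $g$ of $G_p$, there is a move with support $\sigma$ which adds $\partial(g\sigma)$.

Put $\bar G_p=G_p$, with one exception: if $M$ is not orientable, put $\bar G_{d-1}=\{g\in G_{d-1}\mid2g=0\}$. Let $\bar K=\prod_pK(\bar G_p,d-p)$ be the standard simplicial abelian group, with the involution $x\mapsto-x$. Let $\widetilde M$ be the orientation cover and $O$ the corresponding functor. The twisted group meant in Theorem \ref{thm:abelian} is $\cT^\pm(\widetilde M,\bar K)$. For orientable $M$ it is $\cT(M,K)$.

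\begin{proposition}\label{prop:abelian}
The above action of moves on $A$ is the pattern of a model which satisfies the hypothesis of Theorem \ref{thm:general} for $\widetilde M$ and $\bar K$.
\end{proposition}

We first deduce the main theorem and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The first part follows from Proposition \ref{prop:abelian} and Theorem \ref{thm:general}. The statement about homology spheres then follows from Lemma \ref{lem:constant}.

Suppose that $M$ is not a homology sphere. Choose a prime $\ell$ such that $H^j(M;\ZZ_\ell)\ne0$ for some $0<j<d$, taking $\ell=2$ and $j=1$ if $M$ is not orientable. Let $G_{d-1}=\ZZ_\ell^2$ and let the other fusion groups be trivial. Then $\bar K=K$, and either the cover or the involution is trivial. By Lemma \ref{lem:constant},
\[
T\cong\bigoplus_{i=1}^dH^i(M;H_{i+2}(K)).
\]
By the K\"unneth formula, each $H_{i+2}(K)$ is a nonzero finite vector space over $\ZZ_\ell$. The summand $i=d$ is $H_{d+2}(K)$, and the summand $i=j$ is nonzero. So $T$ has larger order than $H_{d+2}(K)$.
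\end{proof}

\subsection{Proof of Proposition \ref{prop:abelian}}

Let $X_\tau$ be the subcomplex of cells that do not have $\tau$ as a face; in particular $X_\emptyset$ is empty. For a single fusion group $G=G_p$, consider the chain complex
\[
L_\tau:\quad C_d(X,X_\tau;G)\to\dots\to C_{p+1}(X,X_\tau;G)\to B_p(X;G)/B_p(X_\tau;G),
\]
whose last term is in degree $0$. For several fusion groups take the direct sum over $p$. Let $\cK_\tau$ be the simplicial abelian group corresponding to $L_\tau$. Then $\cK^0_\emptyset=A$. The edges of $\cK_\tau$ are the pairs $(a,f)$ of elements of degrees $0$ and $1$, where $(a,f)$ runs from $a$ to $a+\partial f$. For the move $s=(g,\sigma)$ we put $\iota(s,a)=(a,g\sigma|_\tau)$. The conditions can be checked for each $p$ separately.

\emph{Condition (M1).} In a degree $r\ge1$, the diagram $L$ is the sum of the diagrams $G^\mu$ over the $(p+r)$-cells $\mu$. The limit of $G^\mu$ over $\tau>\sigma$ is $G$ if $\mu>\sigma$, and zero otherwise. So in positive degrees, $L_\sigma\to\partial_\sigma L$ is the projection which forgets the coefficient of $\sigma$ itself. It is onto, and hence the corresponding map of simplicial groups is a Kan fibration. For $\sigma=\emptyset$ it is bijective in positive degrees. It is also injective in degree $0$, as a $p$-chain supported in every $X_\tau$ is zero. Since $H_0(L_\emptyset)=0$, the space $\cK_\emptyset$ is the zero component of the limit.

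\emph{Condition (M2).} The kernel of the last differential of $L_\tau$ is the image of the group of $(p+1)$-cycles of $X$. Therefore $H_0(L_\tau)=0$,
\[
H_1(L_\tau)=\operatorname{im}\big(H_{p+1}(X;G)\to H_{p+1}(X,X_\tau;G)\big),
\]
and $H_r(L_\tau)=H_{p+r}(X,X_\tau;G)$ for $r\ge2$. In particular, $\cK_\tau$ is connected and $\pi_1(\cK_\emptyset)\to\pi_1(\cK_\tau)$ is onto.

Let $x$ be an interior point of a cell $\tau$. Retracting cell by cell, we see that $X_\tau\subset M\setminus\{x\}$ is a homotopy equivalence. So $H_*(X,X_\tau)$ is an infinite cyclic group $\omega_\tau$ in degree $d$. A generator of $\omega_\tau$ defines a section of the orientation sheaf over the connected open set $M\setminus X_\tau$. This section is a generator at $x$, hence everywhere. It follows that $\omega_\tau\to\omega_\sigma$ is an isomorphism for $\sigma\ge\tau$, and that we can take $O_\tau$ to be the set of generators of $\omega_\tau$.

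The image of $H_d(M;G)$ in $G\otimes\omega_\tau$ is the whole group if $M$ is orientable, and the subgroup killed by $2$ otherwise. Thus the homology of $L_\tau$ is $\bar G_p\otimes\omega_\tau$, concentrated in the top degree $d-p$. The inclusion of the cycles of top degree is then a natural quasi-isomorphism. It gives natural weak equivalences $\bar K^O_\tau\to\cK_\tau$ preserving zero. This proves both (M2) and the hypothesis of Theorem \ref{thm:general}.

\emph{Condition (M3).} A nondegenerate edge in a fibre of $\cK_\sigma\to\partial_\sigma\cK$ has the form $(a,g\sigma)$ with $\dim\sigma=p+1$. The fibre is a translate of a simplicial abelian group. Hence, in the fibre, the edge $(a,f)$ followed by $(a+\partial f,f')$ is homotopic to $(a,f+f')$. It remains to write $g$ in terms of the chosen generators. \qed

\begin{remark}
The kernel of $A_\tau\to C_p(X,X_\tau;G)$ is the cokernel of $H_{p+1}(X;G)\to H_{p+1}(X,X_\tau;G)$. So the local configuration at a vertex is simply the part of the chain on the cells containing that vertex, unless $M$ is non-orientable, $p=d-1$ and $2G\neq0$. In that case our statement refers to the definition of $A_\tau$ by orbits.
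\end{remark}

\subsection{Explicit formulas}

\begin{corollary}\label{cor:explicit}
Let $M$ be orientable and consider excitations of a single codimension $n=d-p$ with fusion group $G$. Put $K=K(G,n)$. If $n=1$, then $T\cong\bigoplus_{j=1}^dH^j(M;H_{j+2}(K))$. If $n\ge2$, there is an exact sequence
\[
\Lambda^2H^{n-1}(M;G)\longrightarrow\bigoplus_{j=n}^dH^j(M;H_{j+2}(K))\longrightarrow T\longrightarrow0.
\]
\end{corollary}
\begin{proof}
The case $n=1$ is Lemma \ref{lem:constant}. Let $n\ge2$ and write $\mathcal M=\Map_0(M,K)$. The degree $n$ component of $C_*K\to H_*(K)$ is a fundamental cocycle. Hence for $k\ge1$ the composite
\[
\pi_k(\mathcal M)\to H_k(\mathcal M)\to\cH_k\to H^{n-k}(M;G)
\]
is, up to sign, the standard isomorphism. For $k=1$ this shows that the last map in \eqref{eq:les} is injective. For $k=2$ we use Hopf's exact sequence $\pi_2(\mathcal M)\to H_2(\mathcal M)\to\Lambda^2\pi_1(\mathcal M)\to0$. It shows that $H_2(\mathcal M)\to H^{n-2}(M;G)$ is onto, with kernel mapping isomorphically to $\Lambda^2H^{n-1}(M;G)$. Since $H_{n+1}(K)=0$ \cite{EM}, the remaining summands of $\cH_2$ are those with $j\ge n$.
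\end{proof}

\begin{example}[Particles on surfaces]
Let $d=n=2$. Then $H_4(K)$ is Whitehead's group $\Gamma(G)$, whose characters are the quadratic forms $Q:G\to\RR/\ZZ$ \cite{EM}. By Steinitz's theorem, a simple $3$-connected planar graph is the $1$-skeleton of a polyhedral sphere. So particles on any such graph have $T\cong\Gamma(G)$. This is the counterpart, for abelian anyons that can fuse, of the main theorem of \cite{AM}.

Now let $M$ be orientable of positive genus. For $x,y\in H^1(M;G)$, the element $x\wedge y$ is represented by the torus in $\mathcal M$ classified by $x\times t_1+y\times t_2\in H^2(M\times S^1\times S^1;G)$, where $t_1,t_2$ are the fundamental cohomology classes of the circles. The Pontryagin square of $Q$ satisfies
\[
P_Q(u+u')=P_Q(u)+P_Q(u')+u\cup_bu',
\]
where $b$ is the bilinear form of $Q$. It vanishes on $x\times t_1$ and on $y\times t_2$, as these classes come from $3$-manifolds. Hence $Q$ takes the value $\pm\langle x\cup_by,[M]\rangle$ on the image of $x\wedge y$. It descends to $T$ exactly when $b=0$, i.e.\ when $Q$ is a character of $G/2G$. Thus $T\cong G/2G$.
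\end{example}

\begin{example}[Loops with $G=\ZZ_2$]
We have $H_3(K(\ZZ_2,1))=\ZZ_2$, $H_4(K(\ZZ_2,1))=0$, $H_4(K(\ZZ_2,2))=\ZZ_4$ and $H_5(K(\ZZ_2,2))=\ZZ_2$ \cite{EM}. The exterior square of a cyclic group is zero, so Corollary \ref{cor:explicit} gives the following groups for $p=1$. Here $\Sigma_g$ is the orientable surface of genus $g$.
\[
\begin{array}{c|cccc}
M&\Sigma_g&S^3&S^1\times S^2&\RR P^3\\\hline
T&\ZZ_2^{2g}&\ZZ_2&\ZZ_4\oplus\ZZ_2&\ZZ_2\oplus\ZZ_2
\end{array}
\]
\end{example}

\section{A generalisation to higher groups}\label{sec:higher}

Section \ref{sec:main} does not assume that configurations form a group, or that moves commute as permutations of $A$. It therefore also applies to non-abelian domain walls and to defects of different dimensions coupled by Postnikov classes.

Represent $B\mathbb G$ by a connected minimal Kan complex $K$. Every connected homotopy type has such a representative. Examples are the nerve of a group and the standard $K(G,n)$. Minimality means that in each fibre of
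\begin{equation}\label{eq:fibre}
\Map(\Delta^k,K)\to\Map(\partial\Delta^k,K)
\end{equation}
every component has exactly one $0$-simplex. The fundamental group of such a component is $\pi_{k+1}(K)$.

Order the vertices of $Y$, so that $Y$ becomes a simplicial set. A \emph{flat $\mathbb G$-field} is a simplicial map $Y\to K$, and the configurations are the null-homotopic flat fields. Let $P$ be the second poset of Example \ref{ex:posets}. Thus moves have a common site exactly when the simplices supporting them lie in a common simplex. For a simplex $y$ we put
\[
\cK_y=\Map(y,K),\qquad \cK_\emptyset=\Map_0(Y,K).
\]

\begin{definition}
An \emph{elementary move} $s$ with support $y$ assigns to every flat field $a$ on every simplex $z$ a homotopy $\iota(s,a):z\times\Delta^1\to K$ starting at $a$. These homotopies are compatible with restriction to faces, and they are constant unless $z$ contains $y$. The end of $\iota(s,a)$ is denoted by $sa$. A set of elementary moves is \emph{complete} if, for every $k$-simplex $y$ and every field $a$ on $y$, the loops $\iota(s,a)$ with $\supp s=y$ generate the fundamental group of the fibre of \eqref{eq:fibre} at $a$.
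\end{definition}

Here the homotopy on $y$ is constant on $\partial y$, so it is a loop by minimality. Complete sets exist. For each generator of $\pi_{k+1}(K)$, choose a loop representing it at every field on $y$. Then extend these homotopies to the simplices containing $y$, by induction on dimension, using the fibration \eqref{eq:fibre}. For $K=K(G,n)$, the move labelled by $g$ adds to a cocycle the coboundary of $\pm g$ placed on an $(n-1)$-simplex. For the nerve of a group, the moves are the gauge transformations at single vertices. Theorem \ref{thm:higher} holds for every complete set of moves.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
We first check, by induction on $\dim z$, that a move $s$ permutes the fields on a simplex $z$. By the induction hypothesis it permutes the fields $c$ on $\partial z$. Transport along the edge $\iota(s,c)$ is a bijection between the sets of components of the fibres of \eqref{eq:fibre} over $c$ and over $sc$. By minimality, these are the sets of fields on $z$ extending $c$ and $sc$, and the bijection is $a\mapsto sa$. This completes the induction. The permutations and the homotopies glue over $Y$, and they preserve the component $\Map_0(Y,K)$. We thus have the data of Definition \ref{def:model}.

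We have $\partial_y\cK=\Map(\partial y,K)$ and $\partial_\emptyset\cK=\Map(Y,K)$, which gives (M1). Constant maps define natural maps $K\to\cK_\emptyset\to\cK_y$ whose composites are weak equivalences. This gives (M2), as well as the hypothesis of Theorem \ref{thm:general} with the trivial cover and involution. Every edge in a fibre of \eqref{eq:fibre} is a loop, so (M3) is the completeness of the set of moves. Hence $T\cong\cT(|P|,K)\cong\cT(Y,K)$. The last claim follows from Lemma \ref{lem:constant}.
\end{proof}

\begin{example}[Non-abelian domain walls]
For an arbitrary group $G$ and any triangulation of a closed connected $d$-manifold $M$, Theorem \ref{thm:higher} and Lemma \ref{lem:constant} give
\[
T\cong\bigoplus_{j=1}^dH^j(M;H_{j+2}(BG)).
\]
On a sphere, the possible statistics therefore form the group $H^{d+2}(BG;U(1))$.
\end{example}

\end{document}
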